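# Identifiability of continuous Lyapunov models without spectral theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dettling, Homs, Améndola, Drton and Hansen proved that a graphical continuous Lyapunov model is globally identifiable if its graph has no 2-cycle, and that the converse holds for diagonal volatility. We prove the full theorem in a few lines. Sufficiency uses only a factorization $\Sigma=LL^\top$ and the invariance of the trace under conjugation. Necessity follows from one explicit pair of matrices. In a separate section, the same trace computation proves their sum-of-squares conjecture for any number of nodes.

## 1. The theorem and previous work

Let $G=([p],E)$ be a directed graph containing all self-loops. It is *simple* if there are no distinct nodes $i,j$ with both $i\to j$ and $j\to i$ in $E$. Let $\mathbb R^E$ be the space of real $p\times p$ matrices $M$ with $m_{ij}=0$ whenever $j\to i\notin E$.

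A matrix is *stable* if all its eigenvalues have negative real part. For stable $M$ and positive definite $C$, the Lyapunov equation

$$M\Sigma+\Sigma M^\top+C=0 \tag{1}$$

has a unique solution $\Sigma$, which is positive definite [5, §2.2]. This classical fact is part of the definition of the model. The model $\mathcal M_{G,C}$ is *globally identifiable* if the map $M\mapsto\Sigma$ is injective on the stable matrices in $\mathbb R^E$.

**Theorem 1** ([1, Theorem 32]).

1. If $G$ is simple, then $\mathcal M_{G,C}$ is globally identifiable for every positive definite $C$.
2. If $C$ is positive definite and diagonal, then $\mathcal M_{G,C}$ is globally identifiable if and only if $G$ is simple.

I know of two earlier proofs of part 1. The original proof [1] is spectral, and it starts from the Barnett–Storey parametrization [3] of the solutions of (1). More recently, Schwank and Drton [2] generalized part 1 to nonlinear drifts by a Bochner-type integration argument. The converse in part 2 is proved in [1] by reducing to a two-node graph and counting dimensions.

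**What is new.**

- Section 2 gives a shorter and more elementary proof of Theorem 1, with no auxiliary lemmas. Section 3 identifies the ideas it takes from [1, 2] and the steps it removes.
- Section 4 proves the conjecture stated after [1, Proposition 31], which to my knowledge was open. That section is not needed for Theorem 1.

## 2. Proof of Theorem 1

**Sufficiency.** Let $G$ be simple, and let $M,M'\in\mathbb R^E$ solve (1) with the same positive definite $\Sigma=LL^\top$. Put $D=M-M'$ and $B=L^{-1}DL$. Subtracting the two equations gives

$$B+B^\top=L^{-1}(D\Sigma+\Sigma D^\top)L^{-\top}=0 .$$

Since $G$ is simple, $d_{ij}d_{ji}=0$ for $i\ne j$. Using $\operatorname{tr}(X^2)=\sum_{i,j}x_{ij}x_{ji}$, we get

$$0\le\sum_i d_{ii}^2=\operatorname{tr}(D^2)=\operatorname{tr}(B^2)=-\sum_{i,j}b_{ij}^2 . \tag{2}$$

Hence $B=0$, and so $M=M'$.

**Necessity.** Let $C=\operatorname{diag}(c_1,\dots,c_p)$, and suppose that $G$ has a 2-cycle, say on nodes $1$ and $2$. Put

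$$N=\begin{pmatrix}0&c_1\\-c_2&0\end{pmatrix}\oplus 0_{p-2}\in\mathbb R^E .$$

Then $NC$ is skew-symmetric, so the distinct matrices $-I$ and $-I+N$ both solve (1) with $\Sigma=C/2$. Both are stable, since their eigenvalues lie in $\{-1,\,-1\pm\mathrm i\sqrt{c_1c_2}\}$. ∎

## 3. Comparison with the earlier proofs

**The proof of Dettling et al.** Two ideas above come from [1]: the identity $\operatorname{tr}(D^2)=\sum_i d_{ii}^2$ for simple graphs, and the similarity of $D$ to a skew-symmetric matrix. There, the trace is used to show that the *eigenvalues* of $D$ vanish, and a further argument then gives $D=0$. In (2), the trace shows directly that the *entries* of $B$ vanish.

This removes the following ingredients from the proof of sufficiency:

- the Barnett–Storey parametrization [1, Lemma 27];
- the symmetric square root of $\Sigma$, since any factor $L$ will do, including the one from Gaussian elimination;
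- the fact that real skew-symmetric matrices have purely imaginary spectrum;
- the expression of $\operatorname{tr}(D^2)$ through the eigenvalues of $D$;
- the diagonalizability of skew-symmetric matrices.

For necessity, the matrix $N$ replaces four steps of [1]: deleting edges, rescaling $C$, deleting vertices, and counting dimensions (Propositions 12–14 and Example 10).

**The proof of Schwank and Drton.** For a stationary density $\rho=e^{-\varphi}$ and a difference of drifts $v$, they prove

$$\int\Big(\operatorname{tr}\big((\nabla v)^2\big)+\nabla^2\varphi(v,v)\Big)\rho\,dx=0 .$$

Their derivation uses the Fokker–Planck equation, a weighted Raychaudhuri equation, the divergence theorem, and a limiting argument for the boundary terms. If one takes $\rho$ Gaussian and $v(x)=Dx$ and evaluates the integral, one obtains the identity $\operatorname{tr}(D^2)=-\sum b_{ij}^2$ in (2). Their theorem is more general, but Section 2 shows that Theorem 1 needs none of this analysis. They also note that a 2-cycle admits a rotation field preserving a product density. Up to scale, $x\mapsto Nx$ is the Gaussian case of that field.

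## 4. The sum-of-squares conjecture

### Statement

Let $G$ be simple and *complete*, meaning that any two distinct nodes are joined by exactly one edge. Let

$$T=\{(i,j): j\to i\in E\}$$

be the set of allowed matrix positions. We use the entries in $T$ as coordinates both on $\mathbb R^E$ and on the space $\mathrm{Sym}$ of symmetric matrices. We use the entries outside $T$ as coordinates on the space $\mathrm{Skew}$ of skew-symmetric matrices. The following maps are then square matrices:

$$
\begin{aligned}
A_G(\Sigma)&:\ \mathbb R^E\to\mathrm{Sym}, & D&\mapsto D\Sigma+\Sigma D^\top,\\
H_G(\Sigma)&:\ \mathrm{Skew}\to\mathbb R^{T^c}, & K&\mapsto\big((\Sigma K)_{ij}\big)_{(i,j)\notin T}.
\end{aligned}
$$

Up to the order and signs of rows and columns, these are the matrices $A(\Sigma)_{\cdot,E}$ and $H(\Sigma)_{E^c,\cdot}$ of [1].

The conjecture says that, after a suitable relabelling of the nodes, $\det H_G(LL^\top)$ is a sum of squares of polynomials in the entries of the lower-triangular matrix $L$, and is positive for every Cholesky factor $L$. In [1] this was verified by computer for $p\le4$, and for $p=5$ except for two graphs. For a simple graph that is not complete, $H(\Sigma)_{E^c,\cdot}$ is rectangular, and any completion of the graph supplies a maximal minor to which the statement applies.

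We prove the conjecture for all $p$, with no relabelling.

**Theorem 2.** Let $G$ be simple and complete, and let $\delta_j$ be the number of edges $j\to i$ with $i\neq j$. For lower-triangular $L$, put $\mu(L)=\prod_j l_{jj}^{\delta_j}$. There are real polynomials $q_1,\dots,q_r$ in the entries of $L$ such that

$$\det H_G(LL^\top)=\mu(L)^2+q_1(L)^2+\dots+q_r(L)^2 .$$

Moreover, $\det A_G(\Sigma)=2^p\det\Sigma\,\det H_G(\Sigma)$ for positive definite $\Sigma$.

We use two standard facts.

**(a)** For skew-symmetric $S$,

$$\det(I+S)=\sum_{|J|\text{ even}}\operatorname{Pf}(S_J)^2,$$

where $S_J$ is the principal submatrix on $J$ and $\operatorname{Pf}(S_\emptyset)=1$. Indeed, $\det(I+S)$ is the sum of all principal minors of $S$. Those of odd order vanish, and those of even order are squares of Pfaffians by Cayley's theorem [4]. For another recent use of Pfaffians to certify sums of squares, see [6, Appendix B].

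**(b)** For triangular $L$, the map $Y\mapsto LYL^\top$ has determinant $(\det L)^{p+1}$ on $\mathrm{Sym}$ and $(\det L)^{p-1}$ on $\mathrm{Skew}$. Indeed, when positions are ordered by $i+j$, its matrix is triangular with diagonal entries $l_{ii}l_{jj}$.

### Proof of Theorem 2

It suffices to prove the polynomial identity for invertible $L$. Put $\Sigma=LL^\top$. Let $\mathcal R$ be the ring of real polynomials in the entries of $L$ and the inverses $l_{ii}^{-1}$.

**Step 1: the trace identity as an orthogonality relation.** For $D\in\mathbb R^E$, put $B=L^{-1}DL$. Define linear maps $U,V:\mathbb R^E\to\mathbb R^T$ by

$$
\begin{aligned}
(UD)_{ij}&=b_{ij}, & (VD)_{ij}&=b_{ji} &&\text{for }(i,j)\in T,\ i\ne j,\\
(UD)_{ii}&=\frac{b_{ii}+d_{ii}}{\sqrt2}, & (VD)_{ii}&=\frac{b_{ii}-d_{ii}}{\sqrt2}.
\end{aligned}
$$

For $i\neq j$, the set $T$ contains exactly one of $(i,j)$ and $(j,i)$. The first two equalities in (2) hold for every $D\in\mathbb R^E$. Therefore

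$$2\langle UD,VD\rangle=\operatorname{tr}(B^2)-\sum_i d_{ii}^2=0 . \tag{3}$$

**Step 2: $U$ is triangular.** Since $L$ and $L^{-1}$ are lower triangular,

$$b_{ij}=\sum_{k\le i,\ m\ge j}(L^{-1})_{ik}\,d_{km}\,l_{mj}
=\frac{l_{jj}}{l_{ii}}\,d_{ij}+\big(\text{terms in }d_{km}\text{ with }k-m<i-j\big).$$

Order $T$ by increasing $i-j$, breaking ties arbitrarily. Then $U$ is triangular. Its diagonal entry at $(i,j)$ is $l_{jj}/l_{ii}$ if $i\ne j$, and $\sqrt2$ if $i=j$. Apart from its loop, node $j$ has $\delta_j$ outgoing and $p-1-\delta_j$ incoming edges. Thus

$$\det U=2^{p/2}\mu^2(\det L)^{1-p}. \tag{4}$$

This is a unit of $\mathcal R$, so $S=VU^{-1}$ has entries in $\mathcal R$. By (3), $\langle x,Sx\rangle=0$ for all $x$. Hence $S$ is skew-symmetric.

**Step 3: the determinant of $A_G$.** We have $D\Sigma+\Sigma D^\top=L(B+B^\top)L^\top$. The coordinate vector of $B+B^\top$ is obtained from $(U+V)D=(I+S)UD$ by multiplying its $p$ diagonal coordinates by $\sqrt2$. By (b) and (4),

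$$\det A_G(\Sigma)=(\det L)^{p+1}\,2^{p/2}\det(I+S)\det U=2^p\det\Sigma\cdot\mu^2\det(I+S). \tag{5}$$

**Step 4: passing to $H_G$.** Define

$$
\begin{aligned}
\Phi&:\mathbb R^E\oplus\mathrm{Skew}\to\mathbb R^{p\times p}, & \Phi(D,K)&=D+\Sigma K,\\
\Psi&:\mathbb R^{p\times p}\to\mathrm{Sym}\oplus\mathrm{Skew}, & \Psi(X)&=\big(X\Sigma+\Sigma X^\top,\ \tfrac12(X\Sigma-\Sigma X^\top)\big).
\end{aligned}
$$

The map $\Phi$ is block triangular with diagonal blocks $I$ and $H_G(\Sigma)$. The map $\Psi$ is $X\mapsto X\Sigma$ followed by the fixed map $Y\mapsto(Y+Y^\top,\tfrac12(Y-Y^\top))$. So $\det\Psi=\pm2^p(\det\Sigma)^p$, with a sign independent of $\Sigma$. The composite

$$\Psi\Phi(D,K)=\big(D\Sigma+\Sigma D^\top,\ \tfrac12(D\Sigma-\Sigma D^\top)+\Sigma K\Sigma\big)$$

is also block triangular. By (b), applied to $L^\top$ and to $L$, its determinant is $\det A_G(\Sigma)\,(\det\Sigma)^{p-1}$. Comparing determinants gives

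$$\det A_G(\Sigma)=\pm2^p\det\Sigma\,\det H_G(\Sigma).$$

The sign is $+$, because $\det A_G(I)=2^p$ and $\det H_G(I)=1$. Together with (5) and (a), this yields

$$\det H_G(LL^\top)=\sum_{J\subseteq T,\ |J|\text{ even}}\big(\mu\operatorname{Pf}(S_J)\big)^2 . \tag{6}$$

The term for $J=\emptyset$ is $\mu^2$.

**Step 5: there are no denominators.** Each $q_J=\mu\operatorname{Pf}(S_J)$ lies in $\mathcal R$. Suppose that some $l_{ii}$ occurs with a negative exponent, and let $-s$ be its lowest exponent among all the $q_J$. Let $f_J$ be the coefficient of $l_{ii}^{-s}$ in $q_J$. The coefficient of $l_{ii}^{-2s}$ on the right of (6) is then $\sum_J f_J^2$. This is nonzero, because the $f_J$ are real Laurent polynomials that are not all zero. But the left side of (6) is a polynomial, a contradiction. So every $q_J$ is a polynomial. ∎

**Example.** For the completed 4-cycle of [1, Example 25], we have $\delta=(2,2,1,1)$. The term $J=\emptyset$ contributes $16\,l_{11}^6l_{22}^6l_{33}^4l_{44}^4$ to $\det A_G(LL^\top)$. After dividing by the prefactor $16\,l_{11}^6l_{22}^4l_{33}^2l_{44}^2$ used there, this is $(l_{22}l_{33}l_{44})^2$. It is exactly the square that gives strict positivity in their computer-generated certificate.
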